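\documentclass[11pt, reqno, oneside]{article}
\usepackage{geometry}
\usepackage{amsmath, amsthm, amssymb, times}
\usepackage[breaklinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\av}[1]{\langle #1 \rangle}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\var}{Var}

\begin{document}
\title{Replica symmetry breaking and non-self-averaging in the random field Ising model at arbitrary field strengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chatterjee proved that the low temperature Ising model on a cube with $N$ sites, in a centered and light-tailed i.i.d.~field of strength proportional to $N^{-1/2}$, shows replica symmetry breaking, non-self-averaging and ultrametricity. This article removes the restrictions on the field. (a) The limiting quenched law of the overlaps is found for every i.i.d.~field whose strength tends to zero, at any rate, at any temperature, and with no assumption on the law of the disorder. (b) The thermal variance of the overlap is shown to obey a universal bound of optimal order. This proves Chatterjee's conjecture that stronger fields never break replica symmetry, and gives a necessary and sufficient condition for replica symmetry breaking, valid for every nondegenerate disorder law and every sequence of field strengths. (c) In contrast, non-self-averaging is not confined to vanishing fields. In every dimension $d\ge3$, we construct a bounded, centered disorder law for which, at a fixed temperature and a fixed field strength, and under free boundary condition, the overlap concentrates at one of two distinct values, each selected by the disorder with probability tending to one half.
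\end{abstract}

\section{Introduction}
The random field Ising model (RFIM) of Imry and Ma \cite{IM} is an Ising ferromagnet in which every site feels its own random external field. Its ferromagnetic properties are well studied. For Gaussian fields, long-range order survives weak disorder in dimensions three and higher \cite{BK, DZ}, and is destroyed by any amount of disorder in dimension two \cite{AW}.

A separate question is how closely the model can resemble a mean-field spin glass. Let $\sigma^1,\sigma^2,\ldots$ be independent samples from the Gibbs measure of a system of $N$ spins, all with the same disorder. Their overlaps are
\[
R_{a,b} := \frac1N\sum_i \sigma_i^a\sigma_i^b.
\]
We write $\av{\cdot}$ for the Gibbs average and $\E$ for the average over the disorder. Replica symmetry is said to hold if $\E\av{(R_{1,2}-\av{R_{1,2}})^2}\to0$ as $N\to\infty$, and otherwise one speaks of replica symmetry breaking (RSB). Non-self-averaging (NSA) means that the quenched law of $R_{1,2}$, that is, its law given the disorder, stays random in the limit. Ultrametricity means that $R_{1,3}\ge\min\{R_{1,2},R_{2,3}\}-o(1)$ with probability tending to one.

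Most of what is known for the RFIM is negative. Krzakala, Ricci-Tersenghi and Zdeborov\'a \cite{KRZ} observed that the FKG inequality is an obstruction to a spin glass phase. For Gaussian fields of fixed nonzero strength, Chatterjee \cite{C15} proved that replica symmetry holds, and that the overlap is self-averaging outside an exceptional set of critical parameters. Auffinger and Chen \cite{AC} obtained replica symmetry for non-Gaussian fields, under moment conditions, when the field strength tends to zero more slowly than $N^{-1/2}$. Ultrametricity and concentration of the overlap in that regime were studied by Roldan and Vila \cite{RV}. Itoi and Utsunomiya \cite{IU} treated finite variance fields of fixed strength, for almost every value of an additional uniform field.

The positive result is also due to Chatterjee \cite{C24}. Consider a cube with free boundary condition, below the critical temperature of the Ising model. If the field is centered, has an exponential moment, and has strength proportional to $N^{-1/2}$, then RSB, NSA and ultrametricity all occur. Koskinen and K\"ulske \cite{KK1,KK2} have since found analogous behavior in mean-field spherical models.

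The paper \cite{C24} leads to three questions. What is the law of the overlap for other weak fields? Does replica symmetry hold at all larger field strengths for every disorder law, as conjectured there? And can NSA occur at a critical point of the RFIM with a field of fixed strength, a possibility that is explicitly left open there? This article answers all three. One formula describes the overlaps in every vanishing i.i.d.~field. The conjecture is true. Lastly, NSA does occur at a fixed field strength in $d\ge3$, for a suitably chosen disorder law.

\section{Results}
Fix $d\ge2$ and $\beta>0$. Let $B_n:=\{-n,\ldots,n\}^d$, let $E_n$ be its set of nearest neighbor edges, and put $N:=|B_n|$. Let $(J_i)_{i\in\Z^d}$ be i.i.d.~real random variables, and let $\ve_n\ge0$. We study the Gibbs measure proportional to $e^{-\beta H_n}$ on $\{-1,1\}^{B_n}$, where
\[
H_n(\sigma):=-\sum_{\{i,j\}\in E_n}\sigma_i\sigma_j-\ve_n\sum_{i\in B_n}J_i\sigma_i.
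\]
Throughout, $\eta_i:=\beta\ve_nJ_i$. Let $q\in[0,1)$ be the square of the spontaneous magnetization of the ordinary Ising model on $\Z^d$, and let $\beta_0$ be its critical inverse temperature. Then $q>0$ if and only if $\beta>\beta_0$ \cite{Yang, ADS}.

\subsection{The overlaps in a vanishing field}
Define
\[
\psi(x):=\artanh(\sqrt q\tanh x),\qquad X_n:=\sum_{i\in B_n}\psi(\eta_i).
\]
Given the disorder, let $\tau_1,\tau_2,\ldots$ be i.i.d.~signs with mean $\tanh X_n$. Averages over these signs are also denoted by $\av{\cdot}$.

\begin{thm}[The overlaps in a vanishing field]\label{weakthm}
Suppose that $\ve_n\to0$, the law of $J_0$ being arbitrary. More generally, let this law depend on $n$, and suppose only that $\eta_0\to0$ in probability. Then for any $k$ and any continuous function $f$,
\[
\av{f((R_{a,b})_{1\le a<b\le k})}-\av{f((q\tau_a\tau_b)_{1\le a<b\le k})}\to0
\]
in probability. In particular,
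\[
\E\av{(R_{1,2}^2-q^2)^2}\to0\quad\text{and}\quad \E[(\av{R_{1,2}}-q\tanh^2X_n)^2]\to0.
\]
\end{thm}
Theorems 2.1 and 2.2 of \cite{C24} correspond to $\ve_n=hN^{-1/2}$ and a centered $J_0$ with an exponential moment. There, $\psi$ can be replaced by its linearization. This is not possible in general. For example, let $J_0$ be symmetric with $\P(|J_0|>t)\sim t^{-\alpha}$, where $0<\alpha<2$, and let $\beta>\beta_0$. If $\ve_n=N^{-1/\alpha}$, then $X_n$ has a nondegenerate infinitely divisible limit, to which individual sites make contributions of order one. So RSB and NSA occur at this scale.

For slowly vanishing fields, the mechanism also differs from that of \cite{C24}, where the overlap is close to the product of the two magnetizations. If $d=2$, the field is Gaussian and $\ve_n\to0$ slowly enough, then the magnetization tends to zero by \cite{AW}. The overlap nevertheless tends to $q$.

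\subsection{When replica symmetry breaks}
The next result makes no assumption on the size or the law of the field. For nonempty $D\subseteq B_n$, let $m_D:=|D|^{-1}\sum_{i\in D}\sigma_i$, and let $m:=m_{B_n}$. With $\eta_0'$ an independent copy of $\eta_0$, let
\[
v:=\E\min\{1,(\eta_0-\eta_0')^2\}.
\]
\begin{thm}[A universal bound on thermal fluctuations]\label{varthm}
For any $n$, $\beta$, $\ve_n$, $D$ and any disorder law,
\[
\E\av{(m_D-\av{m_D})^2}\le\frac{20}{\sqrt{|D|v}},\qquad \E\av{(R_{1,2}-\av{R_{1,2}})^2}\le\frac{40}{\sqrt{Nv}}.
\]
\end{thm}
If $J_0$ has a fixed nondegenerate law and $\ve_n\sqrt N\to\infty$, then $Nv\to\infty$, and so replica symmetry holds. This is the conjecture that precedes Theorem 2.8 of \cite{C24}. It includes, for instance, $\pm1$-valued fields of any fixed positive strength at every temperature. The order of the bound is optimal. Indeed, for standard Gaussian $J_0$, $\beta>\beta_0$ and $\ve_n=hN^{-1/2}$, we have $Nv\to2\beta^2h^2$, while by Theorem \ref{weakthm} the expected thermal variance of $R_{1,2}$ tends to $q^2\E[1-\tanh^4(\sqrt q\beta hJ_0)]$. This is of order $1/h$ for large $h$.

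Together, the two theorems decide the question of RSB for all i.i.d.~fields.

\begin{cor}[Criterion for replica symmetry breaking]\label{maincor}
Let $J_0$ have any fixed nondegenerate law, and let $(\ve_n)$ be any sequence of field strengths.
\begin{enumerate}
\item[(a)] Ultrametricity always holds.
\item[(b)] Replica symmetry holds if and only if $\beta\le\beta_0$ or $|X_n|\to\infty$ in probability.
\item[(c)] Suppose that $J_0$ has mean zero and variance one, $\beta>\beta_0$, and $\ve_n=h_nN^{-1/2}$. Then replica symmetry holds if and only if $h_n\to\infty$. If $h_n$ is bounded, then $X_n-\sqrt q\sum_{i\in B_n}\eta_i\to0$ in probability. If $h_n\to\infty$ and $\ve_n\to0$, then $\E\av{(R_{1,2}-q)^2}\to0$.
\end{enumerate}
\end{cor}

\subsection{Non-self-averaging at a fixed field strength}
By the above results, a vanishing field with mean zero and finite variance produces NSA only at the scale $N^{-1/2}$. It is natural to guess that, as with RSB, this remains true when nonvanishing fields are allowed. The guess is false.

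\begin{thm}[Non-self-averaging at a fixed field strength]\label{fixedthm}
Let $d\ge3$, let $\beta$ be sufficiently large (depending on $d$), and let $\ve>0$ be sufficiently small (depending on $d$ and $\beta$). Then there are a finitely supported law for $J_0$, with mean zero and variance one, and numbers $q_-<q_+$, with the following property. In the model with $\ve_n=\ve$ for all $n$, there are events $G_n$ determined by the disorder such that $\P(G_n)\to\frac12$ and
\[
\E\av{(R_{1,2}-q_+1_{G_n}-q_-1_{G_n^c})^2}\to0.
\]
\end{thm}
Thus the quenched law of the overlap converges in distribution to a random measure that equals $\delta_{q_+}$ or $\delta_{q_-}$ with equal probability. Nothing in the Hamiltonian is rescaled with the volume. The model sits at a first order transition between two phases that are not related by symmetry, and the fluctuations of the disorder decide which of them fills the cube. This is compatible with the theorem of Newman and Stein \cite{NS} on translation-covariant infinite volume states, because the selected phase depends on $n$. For random selection of phases in mean-field models, see \cite{IK}.

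The law in Theorem \ref{fixedthm} is not symmetric, and it depends on $d$, $\beta$ and $\ve$. We do not know whether NSA can occur at a fixed field strength for a symmetric law, such as the Gaussian. The restriction on the dimension is necessary: in $d=2$ the infinite volume Gibbs measure is unique \cite{AW}, so that $\av{R_{1,2}}$ converges to a constant by monotonicity and the ergodic theorem.

\subsection{Sources of the ideas}
The proof of Theorem \ref{varthm} adapts the standard bound on the total influence of a monotone function. The passage from magnetization to overlap through FKG is taken from \cite{KRZ, C15}. For the weakest fields, Theorem \ref{weakthm} is proved by the second moment computation of \cite{C24}, after a change of variables that makes the disorder bounded. For stronger fields, we apply Theorem \ref{varthm} to mesoscopic blocks, and show by a change of measure that these blocks are ordered.

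The proof of Theorem \ref{fixedthm} is a Peierls argument. As in \cite{Chalker, FFS, DZ}, the effect of the disorder inside a contour is compared with the size of the contour. We also use an estimate from the theory of greedy lattice animals \cite{Martin}, a truncation in the spirit of Zahradn\'ik \cite{Z}, and an expansion of the free energy into bulk and boundary terms as in Borgs and Koteck\'y \cite{BoK}. The persistence of phase coexistence under weak disorder without symmetry was announced by Zahradn\'ik (see \cite[Appendix B.4.4]{EFS}); we do not use that work. Coexistence alone would not give the theorem, since the boundary free energy is in general of order $n^{d-1}$, which dominates the random fluctuations of order $n^{d/2}$.

\section{Proof of Theorem \ref{varthm}}
We may assume that $v>0$. Let $f(\eta):=\av{m_D}$. Conditioning on $\sigma_i$ shows that, as a function of $\eta_i$ alone, $f$ has the form $a+b\tanh(\eta_i+c)$, and $b\ge0$ by the FKG inequality. Let $\eta'$ be an independent copy of $\eta$, let $\eta^{(i)}$ be $\eta$ with $\eta_i$ replaced by $\eta_i'$, and let
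\[
\chi_i:=\sign(\eta_i-\eta_i')\min\{1,|\eta_i-\eta_i'|\}.
\]
The $\chi_i$ are i.i.d., with mean zero and variance $v$. Since $\log\sech^2$ is $2$-Lipschitz,
\[
|f(\eta)-f(\eta^{(i)})|\ge\partial_if(\eta)\int_0^{|\eta_i-\eta_i'|}e^{-2u}\,du\ge\frac25|\chi_i|\,\partial_if(\eta).
\]
The function $\min\{1,|x-y|\}$ is a metric on $\R$, so the triangle inequality gives $v\le4\E\min\{1,(x-\eta_i')^2\}$ for every $x$. That is, $\E(\chi_i^2\mid\eta)\ge v/4$. Exchanging $\eta_i$ and $\eta_i'$, and using that $f$ is increasing, we get
\[
\E(\chi_if(\eta))=\frac12\E\bigl(|\chi_i|\,|f(\eta)-f(\eta^{(i)})|\bigr)\ge\frac15\E(\chi_i^2\,\partial_if(\eta))\ge\frac v{20}\E(\partial_if(\eta)).
\]
Now $\sum_{i\in D}\partial_if=|D|\av{(m_D-\av{m_D})^2}$ and $|f|\le1$. Therefore
\[
\frac{|D|v}{20}\,\E\av{(m_D-\av{m_D})^2}\le\E\Bigl|\sum_{i\in D}\chi_i\Bigr|\le\sqrt{|D|v},
\]
which is the first claim. The second follows because, by FKG,
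\[
\av{R_{1,2}^2}-\av{R_{1,2}}^2=\frac1{N^2}\sum_{i,j}\bigl(\av{\sigma_i\sigma_j}^2-\av{\sigma_i}^2\av{\sigma_j}^2\bigr)\le2(\av{m^2}-\av m^2).
\]

\section{Proofs of Theorem \ref{weakthm} and Corollary \ref{maincor}}
From now on, distances and diameters are measured in the $\ell^\infty$ norm, and $B_k(i):=i+B_k$. For a function $f$ on $\Z^d$ and a finite set $A$, we write $f(A):=\sum_{i\in A}f(i)$.

\subsection{Preliminaries}
We use the following fact about the Ising model in zero field, which is the case $h=0$ of \cite[Theorem 2.3]{C24}. If $\beta>\beta_0$, then on $B_n$ with free boundary condition,
\begin{equation}\label{pure}
m^2\to q\quad\text{and}\quad R_{1,2}-m(\sigma^1)m(\sigma^2)\to0\quad\text{in probability.}
\end{equation}
We also use the Edwards--Sokal coupling \cite[Chapter 1]{Grimmett}. Given $\sigma$, open each edge whose endpoints agree with probability $1-e^{-2\beta}$, independently, and call the resulting configuration $\omega$. Given $\omega$, the spins of the open clusters $K$ are independent, with means $\tanh\eta(K)$. In zero field, $\omega$ follows the FK-Ising model.

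\begin{lmm}\label{giant}
Let $\beta>\beta_0$ and $\delta>0$. Let $\pi_l$ be the probability that the free FK-Ising model on $B_l$ has no cluster with at least $(\sqrt q-\delta)|B_l|$ sites. Then $\pi_l\to0$ as $l\to\infty$.
\end{lmm}
\begin{proof}
Let $x_1\ge x_2\ge\cdots$ be the cluster sizes divided by $|B_l|$, and let $T:=\sum x_j^2$. Given $\omega$, the means of $m^2$ and $m^4$ are $T$ and $T^2+2(T^2-\sum x_j^4)$. By \eqref{pure}, their expectations tend to $q$ and $q^2$. As $T^2\ge\sum x_j^4$, this forces $T\to q$ and $\sum x_j^4\to q^2$ in probability. Finally, $\sum x_j^4\le x_1^2T$.
\end{proof}

Assume now that $\eta_0\to0$ in probability. Let $M_k$ be the mean of $\sigma_0$ in the zero field model on $B_k$ with plus spins outside, so that $M_k\downarrow\sqrt q$. Let $\theta_i:=\min\{1,\sum_{j\in B_k(i)}|\eta_j|\}$, and note that $\E\theta_i\to0$ for fixed $k$. Suppose that $B_{k+1}(i)\subseteq B_n$. Given the spins outside $B_k(i)$, the law of the spins inside is within total variation distance $2\theta_i$ of its zero field counterpart. So, by monotonicity in the boundary condition, the conditional mean of $\sigma_i$ is at most $M_k+4\theta_i$ in absolute value. If $j$ is another such site, at distance more than $2k+1$ from $i$, it follows that $|\av{\sigma_i\sigma_j}|\le(M_k+4\theta_i)(M_k+4\theta_j)$. Letting $n$ and then $k$ tend to infinity, we get
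\begin{equation}\label{upper}
\limsup_{n\to\infty}\E\av m\le\sqrt q,\qquad\limsup_{n\to\infty}\E\av{R_{1,2}^2}\le q^2.
\end{equation}
This proves Theorem \ref{weakthm} if $q=0$, so we assume that $q>0$. It also shows that
\begin{equation}\label{enough}
\liminf_{n\to\infty}\E\av{R_{1,2}}\ge q\quad\text{implies}\quad\E\av{(R_{1,2}-q)^2}\to0.
\end{equation}

Next, we change variables. Let $a=a_n$ be the solution of $\E\tanh(\eta_0-a)=0$, and put
\[
t_i:=\tanh(\eta_i-a),\qquad w:=\E t_0^2.
\]
Then $a\to0$ and $w\to0$. Also $w\le2v$, since $|\tanh x-\tanh y|\le\min\{2,|x-y|\}$. Let $\av{\cdot}_*$ denote the average in the Ising model on $B_n$ with every $\eta_i$ replaced by $a$. Then
\begin{equation}\label{tilt}
\av f=\frac{\av{f\Pi}_*}{W},\quad\text{where}\quad\Pi(\sigma):=\prod_{i\in B_n}(1+t_i\sigma_i),\quad W:=\av\Pi_*,
\end{equation}
and $\E\Pi(\sigma)=1$ for every $\sigma$. Passing to subsequences, we may assume that $Nw\to\lambda\in[0,\infty]$ and $Na\to\alpha\in[-\infty,\infty]$.

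\subsection{The case $\lambda<\infty$}
We first claim that \eqref{pure} holds under $\av{\cdot}_*$, and that $\av{\sign m}_*\to\tanh(\sqrt q\alpha)$. If $\alpha$ is finite, this follows by tilting the zero field measure by the bounded factor $e^{Nam}$. If $\alpha=\infty$, stochastic monotonicity in the field and the finite case show that $m\ge\sqrt q-o(1)$ with probability tending to one. Then $m\to\sqrt q$ by \eqref{upper}, applied to the constant field $a$. Since $\av{R_{1,2}}_*\ge\av m_*^2$, we also get $R_{1,2}\to q$ from \eqref{enough}. The case $\alpha=-\infty$ is symmetric.

Let $A_\pm:=\{\pm m>0\}$ and $\Pi_\pm:=\prod_i(1\pm\sqrt qt_i)$. Uniformly over $x,y\in[-1,1]^{B_n}$,
\[
\E\prod_i(1+t_ix_i)(1+t_iy_i)=\prod_i(1+wx_iy_i)=\exp\Bigl(\frac\lambda N\sum_ix_iy_i\Bigr)+o(1).
\]
Therefore $\E[\av{(\Pi-\Pi_\pm)1_{A_\pm}}_*^2]$ equals
\[
\bigl\langle1_{A_\pm}(\sigma^1)1_{A_\pm}(\sigma^2)\bigl(e^{\lambda R_{1,2}}-e^{\pm\lambda\sqrt qm(\sigma^1)}-e^{\pm\lambda\sqrt qm(\sigma^2)}+e^{\lambda q}\bigr)\bigr\rangle_*+o(1),
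\]
which tends to zero by the claim. The variables $\log\Pi_\pm$ are tight, because $q<1$ and the sums $\sum t_i$ and $\sum t_i^2$ are tight. Hence $1/W$ is tight, and
\begin{equation}\label{sign}
\av{\sign m}-\tanh\Bigl(\sqrt q\alpha+\frac12\log\frac{\Pi_+}{\Pi_-}\Bigr)\to0\quad\text{in probability.}
\end{equation}
Now $\frac12\log(\Pi_+/\Pi_-)=\sum_i\psi(\eta_i-a)$. The derivative $\psi'$ is bounded and continuous, and $\psi'(0)=\sqrt q$. So $X_n-\sum_i\psi(\eta_i-a)$ equals $Na$ times a quantity that tends to $\sqrt q$ in probability. Whether $\alpha$ is finite or not, \eqref{sign} therefore gives $\av{\sign m}-\tanh X_n\to0$ in probability.

Lastly, $\E[\Pi(\sigma^1)\Pi(\sigma^2)]$ is uniformly bounded and $1/W$ is tight. Thus, by \eqref{tilt}, any sequence of events for two replicas whose probability under $\av{\cdot}_*$ tends to zero also has vanishing probability under $\E\av{\cdot}$. In particular, \eqref{pure} holds for our model, so that $R_{1,2}-q\sign m(\sigma^1)\sign m(\sigma^2)\to0$ in probability. This proves the theorem when $\lambda<\infty$.

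\subsection{The case $\lambda=\infty$}
Since $\sech^2(x-a)\le e^{2|a|}q^{-1/2}\psi'(x)$, the variable $t_0$ is a Lipschitz function of $\psi(\eta_0)$, with a bounded Lipschitz constant. Hence $\var X_n\to\infty$. The summands of $X_n$ are uniformly bounded, so $|X_n|\to\infty$ in probability by the central limit theorem. In view of \eqref{enough}, it remains to show that $\liminf\E\av{R_{1,2}}\ge q$.

Fix $L>0$, and let $l$ be the least integer with $|B_l|w\ge L$. Then $l\to\infty$ and $l/n\to0$. Choose $M$ disjoint translates of $B_l$ in $B_n$, called blocks, which cover all but $o(N)$ sites. Note that $M\to\infty$ and $Nw\sim LM$. Fix $\delta\in(0,\sqrt q)$. Call a block $D$ good if the restriction of $\omega$ to $D$ has a cluster with at least $(\sqrt q-\delta)|D|$ sites. Let $F$ be the event that at least $\delta M$ blocks are not good.

\begin{lmm}\label{goodblocks}
As $n\to\infty$, $\E\av{1_F}\to0$.
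\end{lmm}
\begin{proof}
Under $\av{\cdot}_*$, each cluster $K$ of $\omega$ carries the weight $2\cosh(a|K|)$. Recall that $\cosh(x+y)\ge\cosh x\cosh y$ when $xy\ge0$. So the conditional probability that an edge is open, given all the others, is at least what it is in zero field. By Holley's criterion \cite[Chapter 2]{Grimmett}, the law of $\omega$ in a block, given the remaining edges, dominates the free FK-Ising measure on that block. Thus $\av{1_F}_*\le(2\pi_l^\delta)^M$.

Next, number the sites, and change the field from $a$ to $\eta_i$ one site at a time. This gives $W=\prod_i(1+t_iu_i)$, where $u_i$ is the mean of $\sigma_i$ just before step $i$. The variable $u_i$ is independent of $t_i$, and $|u_i|\le\tanh(2d\beta+|a|)$. Hence $\log(1+t_iu_i)\ge t_iu_i-Ct_i^2$, and $\E\log W\ge-CNw$, with $C$ independent of $n$. As $\E(\log W)^+\le\E W=1$, we get $\E(\log W)^-\le CNw+1$. So for any $T>0$, \eqref{tilt} gives
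\[
\E\av{1_F}\le\P(W<e^{-TM})+e^{TM}\av{1_F}_*\le\frac{CNw+1}{TM}+(2e^T\pi_l^\delta)^M.
\]
Let $n\to\infty$, using Lemma \ref{giant}, and then let $T\to\infty$.
\end{proof}

Fix $k$. Call a site $i$ short if $B_{k+1}(i)\subseteq B_n$ and the open cluster of $i$ lies in $B_k(i)$, and long otherwise. In zero field, given the spins outside $B_k(i)$, the edges touching $B_k(i)$ follow the wired FK-Ising measure conditioned on a decreasing event, namely that no plus boundary site is joined to a minus one. By FKG, $i$ is then joined to the outside with probability at most $M_k$. So in our model, the expected fraction of long sites is at most $M_k+o(1)$.

Let $Y_D:=|D|^{-1}\sum\sigma_i$, the sum being over the short sites of the block $D$. Two short sites $i,j$ at distance more than $2k$ lie in different clusters, so the mean of $\sigma_i\sigma_j$ given $\omega$ and $\eta$ is at most $\theta_i$ in absolute value. Thus $\E\av{Y_D^2}\to0$, uniformly in $D$. For large $n$, all sites in the large cluster of a good block are long, and they have the same spin. Consequently, for every block,
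\[
|m_D|\ge2(\sqrt q-\delta)1_{\{D\text{ is good}\}}-\frac{\#\{i\in D:i\text{ is long}\}}{|D|}-|Y_D|.
\]
By Lemma \ref{goodblocks}, the average of $\E\av{|m_D|}$ over the blocks is at least $2(\sqrt q-\delta)(1-\delta)-M_k-o(1)$. Since $\delta$ and $k$ are arbitrary, the average of $\E\av{m_D^2}$ is at least $q-o(1)$. Now apply Theorem \ref{varthm} to each block, recalling that $|D|v\ge L/2$:
\[
\E\av{R_{1,2}}=\frac1N\sum_i\E\av{\sigma_i}^2\ge\frac{|B_l|}N\sum_D\E\av{m_D}^2\ge q-\frac{20}{\sqrt{L/2}}-o(1).
\]
As $L$ is arbitrary, Theorem \ref{weakthm} is proved.

\subsection{Proof of Corollary \ref{maincor}}
For (a) and (b), it suffices to consider subsequences along which either $\ve_n\to0$ or $\inf\ve_n>0$. In the first case, both assertions follow from Theorem \ref{weakthm}, because the array $(q\tau_a\tau_b)$ is ultrametric and
\[
\E\av{(R_{1,2}-\av{R_{1,2}})^2}=q^2\,\E(1-\tanh^4X_n)+o(1).
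\]
In the second case, $v$ is bounded below, so Theorem \ref{varthm} gives replica symmetry, which implies ultrametricity. Moreover, if $q>0$, then $\psi(\eta_0)$ is bounded and its second moment is bounded below. Along a further subsequence, either its variance or the absolute value of its mean is bounded below, and in both cases $|X_n|\to\infty$ in probability.

For (c), note that $|\psi(x)-\sqrt qx|\le C|x|^3$. If $h_n$ is bounded, then $\sum\eta_i^2$ is tight and $\max|\eta_i|\to0$ in probability. So $X_n-\sqrt q\sum\eta_i\to0$, and $X_n$ is tight. By (b), replica symmetry therefore fails whenever $h_n$ has a bounded subsequence. If $h_n\to\infty$, then $Nv\to\infty$ and replica symmetry holds. Then $|X_n|\to\infty$ by (b), and the last assertion follows from Theorem \ref{weakthm}.

\section{Proof of Theorem \ref{fixedthm}}
Let $d\ge3$. The field will be zero except at rare sites, called impurities, whose density is of order $p$. We first take $\beta$ large and then $p$ small. In this section, $c$ and $C_0$ denote positive constants that depend only on $d$, as do the constants implicit in $O(\cdot)$. The letter $C$ denotes constants that depend only on $d$ and $\beta$. Their values may change from line to line.

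\subsection{A family of disorder laws}
Let $I:=\{d,d+1,\ldots,2d+2\}$, and let $\mathcal A$ be the $(d+1)$-dimensional affine space of all $\rho\in\R^I$ with $\sum_ss\rho_s=0$ and $\rho_{2d}=1$. Define $\gamma:\mathcal A\to\R^{d+1}$ by
\[
\gamma_i(\rho):=\binom di2^i\sum_{s\in I}\rho_s\min\{s,2d-i\},\qquad0\le i\le d.
\]
This affine map is a bijection. Indeed, let $\theta$ be the difference of two points with the same image, and let $f(t):=\sum_s\theta_s\min\{s,t\}$. Then $f$ vanishes at all integers $0\le t\le2d$ and $t\ge2d+2$. Since $\theta_s=2f(s)-f(s-1)-f(s+1)$ and $\theta_{2d}=0$, also $f(2d+1)=0$, and hence $\theta=0$. The zero of $\gamma$ is $\rho^*:=(0,\ldots,0,1,-2,1)$.

Let $\mathcal K:=\{\rho\in\mathcal A:|\rho-\rho^*|_\infty\le1\}$. For $\rho\in\mathcal K$, let
\[
\P(\eta_x=\pm s\beta)=p\,(2\pm\rho_s/2),\qquad s\in I,
\]
and let $\eta_x=0$ with the remaining probability. If $p$ is defined by $\ve^2=4p\sum_{s\in I}s^2$, then $J_x:=\eta_x/(\beta\ve)$ has mean zero and variance one. So it suffices to find a suitable $\rho$ for each small $p$.

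Let $f$ be a function of the field on a finite set $W$, with $f(0)=0$. Separating the cases of zero, one, and several impurities gives
\begin{equation}\label{first}
\E f=p\sum_{y\in W}\sum_{s\in I}a_sf(s\beta1_y)+O(p^2|W|^2\max|f|),
\end{equation}
where $a_s=\rho_s$ if $f$ is odd and $a_s=4$ if $f$ is even.

\subsection{Contours}
For $A\subseteq B_n$, let $\partial A$ be the set of edges of $E_n$ with exactly one endpoint in $A$. Let $A^\circ$ be the set of sites of $A$ that have no neighbor in $B_n\setminus A$. Let $A^b$ be the set of sites of $A$ that have a neighbor in $\Z^d\setminus A$. We call $A$ \emph{simple} if $|A|<N/2$ and $B_n\setminus A$ is connected. A \emph{contour} is a nonempty, connected, simple set. Let $\mathcal C(x,\ell)$ be the set of contours $A\ni x$ with $|\partial A|=\ell$.

\begin{lmm}\label{geom}
There is $c_1=c_1(d)>0$ such that every $A\in\mathcal C(x,\ell)$ satisfies $\diam A\le\ell/c_1$ and $|A|\le C_0\ell^{3/2}$, and $A^b\cup\{x\}$ lies in a connected subset of $\Z^d$ of size at most $C_0\ell$. Moreover, $|\mathcal C(x,\ell)|\le C_0^\ell$.
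\end{lmm}
\begin{proof}
Let $L:=2n+1$. Join each site of $A$ to each site of $B_n\setminus A$ by the path that adjusts the coordinates one after another. An edge is used by at most $L^{d+1}$ paths, so $|A|N/2\le L^{d+1}\ell$, that is, $|A|\le2L\ell$. An axis-parallel line of $B_n$ that meets $A$ either contains an edge of $\partial A$ or lies in $A$. Hence at most $(2d+1)\ell$ such lines meet $A$. This bounds $\diam A$ and $|A^b|$ by $C_0\ell$, and the Loomis--Whitney inequality gives $|A|\le C_0\ell^{d/(d-1)}\le C_0\ell^{3/2}$.

If a subset of $\Z^d$ and its complement are both connected, then the edges between them form a connected set, two edges being adjacent if they lie on a common unit square \cite{Timar}. Apply this to the components of $\Z^d\setminus A$, of which there are at most two. Joining the resulting pieces of $A^b$ to $x$ by paths gives the required connected set. There are at most $C_0^\ell$ such sets, and $A$ is determined by its edge boundary in $\Z^d$, all of whose edges touch that set. This gives the last claim.
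\end{proof}

For $V\subseteq B_n$, let $\mu_V^\pm$ be the Gibbs measure conditioned on $\sigma\equiv\pm1$ on $B_n\setminus V$. Its partition function, relative to the constant configuration, is
\[
Z^\pm(V):=\sum_{A\subseteq V}e^{-2\beta|\partial A|\mp2\eta(A)}.
\]
By FKG, $\mu_V^+$ is stochastically decreasing in $V$, and $\mu_V^-$ is increasing. For a contour $A$, define
\[
\Phi(A):=2\eta(A)+\log Z^+(A^\circ)-\log Z^-(A^\circ).
\]
This depends only on the field in $A$, is $2$-Lipschitz in each $\eta_y$, and vanishes if $\eta=0$. Call $A$ \emph{bad} if $|\Phi(A)|>\beta|\partial A|$.

Say that $A$ \emph{occurs} if all inner endpoints of the edges of $\partial A$ have one sign, and all outer endpoints have the other. Condition on the spins outside $A$, and suppose that the outer endpoints are minus. The configurations with $A\setminus A^\circ$ all plus have total weight $e^{-2\beta|\partial A|+\eta(A)}Z^+(A^\circ)$, and those with $A\setminus A^\circ$ all minus have total weight $e^{-\eta(A)}Z^-(A^\circ)$. The other sign is similar. So, whenever $A\subseteq V\subseteq B_n$ and $A$ is not bad,
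\begin{equation}\label{peierls}
\mu_V^\pm(A\text{ occurs})\le2e^{-\beta|\partial A|}.
\end{equation}

Fix an integer $k\ge1$. Let $b_\ell(x)$ be the indicator that some $A\in\mathcal C(x,\ell)$ with $|A|<k$ is bad. For $r\ge1$, let
\[
\Psi_r(x):=\sum_{\ell\ge c_1r}\bigl(e^{-\beta\ell/2}+b_\ell(x)\bigr).
\]
In the rest of the paper, a cluster is a connected component of the set of plus spins or of the set of minus spins.

\begin{lmm}\label{local}
Let $V$ be simple, with $|V|<k$. Let $x\in U\subseteq U'\subseteq V$, with $U\cap B_r(x)=U'\cap B_r(x)$. Then
\[
|\mu_U^+(\sigma_x=1)-\mu_{U'}^+(\sigma_x=1)|\le\mu_V^+(x\text{ is in a minus cluster of diameter}\ge r)\le\Psi_r(x).
\]
The same holds with the signs reversed.
\end{lmm}
\begin{proof}
Under $\mu_{U'}^+$, reveal the spins in $U'\setminus U$, the minus clusters that meet this set, and the neighbors of these clusters. The remaining spins have law $\mu_W^+$ for some $W\subseteq U$, and $\mu_W^+(\sigma_x=-1)\le\mu_U^+(\sigma_x=-1)$. If $x$ is revealed to be minus, then its cluster has diameter at least $r$. Together with monotonicity in the domain, this proves the first inequality.

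Let $K\subseteq V$ be a minus cluster of diameter at least $r$ that contains $x$. Remove from $B_n$ the component of $B_n\setminus K$ that contains $B_n\setminus V$. What is left is a contour $A$ that occurs, with $K\subseteq A\subseteq V$ and $\ell:=|\partial A|\ge c_1r$. If $b_\ell(x)=0$, then by \eqref{peierls} the probability that there is such a contour is at most $2C_0^\ell e^{-\beta\ell}\le e^{-\beta\ell/2}$, for large $\beta$. Otherwise we bound it by $1$.
\end{proof}

\subsection{Sums of local random variables over contours}
For a random function $Y$ on $\Z^d$, define
\[
\|Y\|:=\sup_{x\in\Z^d,\,t\ge1}\frac1t\,\E\max_S\sum_{y\in S}|Y(y)|,
\]
where $S$ ranges over the connected sets that contain $x$ and have at most $t$ sites. This quantity is subadditive, monotone in $|Y|$ and invariant under translations, and $\E|Y(y)|\le\|Y\|$. We say that $Y$ has range $r\ge1$ if each $Y(y)$ is determined by the field in $B_r(y)$. The following is a standard estimate on lattice animals (compare \cite{Martin}).

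\begin{lmm}\label{animal}
If $Y$ is $\{0,1\}$-valued, has range $r$, and $\E Y(y)\le\pi$ for all $y$, then $\|Y\|\le C_0r^d\pi^{1/d}$.
\end{lmm}
\begin{proof}
Assume that $0<\pi\le1$. Splitting $\Z^d$ into residue classes modulo $2r+1$, it suffices to show that $\|Y\|\le C_0\pi^{1/d}$ when the $Y(y)$ are independent. Let $b:=\lceil\pi^{-1/d}\rceil$. If $t\le b$, then $\E\max_SY(S)\le\pi|B_t|\le C_0t/b$. Let $t>b$. Each $S$ is traversed by a walk from $x$ with at most $2t$ steps. Rounding the position of the walk to $b\Z^d$ after every $b$ steps, we see that $S$ lies in one of at most $C_0^{t/b}$ deterministic sets $U$, each of size at most $C_0tb^{d-1}$. For these sets, $\E e^{Y(U)}\le e^{2\pi|U|}\le e^{C_0t/b}$. By Jensen's inequality, $\E\max_SY(S)\le\log\sum_U\E e^{Y(U)}\le C_0t/b$.
\end{proof}

The next lemma is a version, for dependent variables, of the estimate of \cite{Chalker, FFS}.

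\begin{lmm}\label{bulk}
Let $Y$ have mean zero and range $r$, with $|Y|\le1$. Then for all $n$, $x$ and $\ell$,
\[
\E\max_{A\in\mathcal C(x,\ell)}|Y(A)|\le C_0r^{2d}\|Y\|^{1/10}\ell.
\]
\end{lmm}
\begin{proof}
Let $f_i(y)$ be the average of $Y$ over $y+\{0,\ldots,2^i-1\}^d$. Then $\|f_i\|\le\|Y\|$. Also, $f_i(y)$ depends on at most $(3r2^i)^d$ values of the field, each of which can change it by at most $2(3r)^d2^{-id}$. Since $d\ge3$, the bounded differences inequality gives
\[
\P(|f_i(y)|>r^{2d}2^{-5i/4})\le2e^{-c2^{i/2}}.
\]
Applying Lemma \ref{animal} to the indicators of these events, we get $\|f_i\|\le C_0r^{2d}2^{-5i/4}$. A weighted geometric mean of the two bounds yields
\[
\|f_i\|\le C_0r^{2d}\|Y\|^{1/10}2^{-9i/8}.
\]
For any function $f$ and any unit coordinate vector $e$,
\[
|f(A)-f(A+e)|\le\sum_{y\in A^b}(|f(y)|+|f(y+e)|).
\]
Now $f_{i+1}$ is an average of translates of $f_i$ by vectors that are sums of at most $d2^i$ unit vectors. So Lemma \ref{geom} gives $\E\max_A|f_i(A)-f_{i+1}(A)|\le C_02^i\|f_i\|\ell$. Sum this over $i\ge0$, noting that $f_0=Y$ and that $f_i(y)\to0$ in $L^1$.
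\end{proof}

\subsection{A local expansion of the free energy}
Order $\Z^d$ lexicographically. For $x\in V\subseteq B_n$, let $V_{\le x}:=\{y\in V:y\le x\}$, and
\[
g^\pm(x,V):=\log\frac{Z^\pm(V_{\le x})}{Z^\pm(V_{\le x}\setminus\{x\})}=-\log\mu^\pm_{V_{\le x}}(\sigma_x=\pm1).
\]
The probability on the right is at least $e^{-C_0\beta}$. For $j\ge0$, let $Q_j(x):=B_{2^j}(x)$ and $Q_j:=Q_j(0)$, and define
\[
\xi_j(x,V):=2\eta_x+g^+(x,V\cap Q_j(x))-g^-(x,V\cap Q_j(x)),\qquad\phi_j:=\xi_j-\xi_{j-1},
\]
with $\xi_{-1}:=0$. These are odd functions of the field in $Q_j(x)$, bounded by $C_0\beta$. By telescoping,
\begin{equation}\label{telescope}
\Phi(A)=2\eta(A\setminus A^\circ)+\sum_{j\ge0}\sum_{x\in A^\circ}\phi_j(x,A^\circ).
\end{equation}
The quantities
\[
\zeta_j(x):=\phi_j(x,Q_j(x)),\qquad u_j^\pm(x):=\mu^\pm_{Q_j(x)}(\sigma_x),\qquad w_j:=u_j^+(0)^2-u_j^-(0)^2
\]
do not depend on $n$ once $Q_j(x)\subseteq B_{n-1}$, and we define them using such $n$. Here $\mu(\sigma_x)$ is the mean of $\sigma_x$ under $\mu$. Thus $\zeta_j$ and $u_j^\pm$ are stationary random functions on $\Z^d$. We note that $B_n\cap Q_j(x)$ is simple when $n\ge2^{j+1}$.

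We will prove the following statement by induction on $k$, for a suitable $\rho$. Empty maxima are zero, so $(\mathrm P_1)$ is trivial.
\begin{equation*}
\text{For all $n$, $x$ and $\ell$,}\qquad\E\max\{|\Phi(A)|:A\in\mathcal C(x,\ell),\ |A|<k\}\le\frac{\beta\ell}2.\tag{$\mathrm P_k$}
\end{equation*}
Let $Y_j(x)$ be the maximum of $|\phi_j(x,V)|$ over all simple $V\ni x$ with $|V|<k$.

\begin{lmm}\label{decay}
There is an integer $j_0=j_0(d)$ such that for all $\rho\in\mathcal K$ and all $k$, the statement $(\mathrm P_k)$ implies that for all $n$ and $x$,
\begin{align}
\|Y_j\|&\le Cp^{1/(2d)}e^{-c2^{j/2}}&&(j\ge0),\label{normY}\\
\E Y_j(x)&\le p\,\delta_j,\quad\text{where }\delta_j:=(e^{-\beta}+C\sqrt p)\,e^{-c2^{j/2}}&&(j>j_0).\label{meanY}
\end{align}
If $|Q_j|<k$, then the same bounds hold for $|\zeta_j|$, and \eqref{meanY} holds for $|w_j-w_{j-1}|$. Moreover, $\E b_\ell(x)\le e^{-c\sqrt\ell}$.
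\end{lmm}
\begin{proof}
We use the following inequality \cite[Theorem 6.7]{BLM}. Let $F$ be a function of independent variables, and let $F_y$ be its infimum over the $y$th variable. If $\sum_y(F-F_y)^2\le V_0$ always, then $\P(F>\E F+t)\le e^{-t^2/(2V_0)}$. Take $F$ to be the maximum in $(\mathrm P_k)$. If $A$ attains this maximum, then $F-F_y\le C_0\beta1_{\{y\in A\}}$. So we may take $V_0=C_0\beta^2\ell^{3/2}$, and $t=\beta\ell/2$ gives $\E b_\ell(x)\le e^{-c\sqrt\ell}$. Since $b_\ell$ has range $C_0\ell$, Lemma \ref{animal} now shows that $\|\Psi_r\|\le C_0e^{-c\sqrt r}$.

For $j\ge1$, Lemma \ref{local} gives
\begin{equation}\label{YPsi}
Y_j(x)\le e^{C_0\beta}\Psi_{2^{j-1}}(x).
\end{equation}
Hence $\|Y_j\|\le Ce^{-c2^{j/2}}$, and this is trivially true for $j=0$ too. On the other hand, $Y_j(x)$ is bounded by $C$ and vanishes unless $Q_j(x)$ contains an impurity. So $\|Y_j\|\le C2^{j(d+1)}p^{1/d}$ by Lemma \ref{animal}. The geometric mean of these two bounds gives \eqref{normY}.

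Suppose that $Q_j(x)$ contains exactly one impurity, an event of probability at most $C_02^{jd}p$. In evaluating $Y_j(x)$, we may set the field to zero outside $Q_j(x)$. Then $|\Phi(A)|\le(4d+4)\beta$ for all $A$, so $b_\ell=0$ for $\ell\ge4d+4$. For large $j$, \eqref{YPsi} then gives $Y_j(x)\le e^{C_0\beta-c\beta2^j}$. This event therefore contributes at most $pe^{-\beta}e^{-c2^{j/2}}$ to $\E Y_j(x)$ if $j>j_0(d)$. By H\"older's inequality, the event that there are two or more impurities contributes at most
\[
(C_02^{jd}p)^{3/2}(\E Y_j(x)^4)^{1/4}\le Cp^{3/2}e^{-c2^{j/2}}.
\]
This proves \eqref{meanY}. If $|Q_j|<k$, then $|\zeta_j|\le Y_j$ on any given finite set once $n$ is large. Also, $w_j-w_{j-1}$ is a bounded odd function of the field in $Q_j$, and $|w_j-w_{j-1}|\le8\Psi_{2^{j-1}}(0)$ by Lemma \ref{local}, so the proof of \eqref{meanY} applies to it.
\end{proof}

\subsection{Choice of the disorder law}
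Let $n\ge2^{j+1}$. The number $\E\phi_j(x,B_n)$ depends on $x$ and $n$ only through the list of faces of $B_n$ within distance $2^j$ of $x$, and the distances to them. A coordinate of $x$ has $(2n-1)-2^{j+1}$ possible values that are farther than $2^j$ from both ends. Consequently,
\begin{equation}\label{poly}
\sum_{x\in B_n}\E\phi_j(x,B_n)=\sum_{i=0}^dD_{j,i}\,(2n-1)^{d-i},
\end{equation}
where the coefficients are continuous functions of $\rho$ that do not depend on $n$, and
\begin{equation}\label{coef}
D_{j,0}=\E\zeta_j(0),\qquad|D_{j,i}|\le C_02^{jd}\max_x\E|\phi_j(x,B_n)|.
\end{equation}
We want to arrange that $\sum_jD_{j,i}=0$ for each $i$. Since we do not yet know that these series converge, we truncate their terms. Let $\kappa_j:=C_02^{jd}p\delta_j$, with the constants from \eqref{coef} and \eqref{meanY}. For $j>j_0$, let $\hat D_{j,i}$ be the point of $[-\kappa_j,\kappa_j]$ closest to $D_{j,i}$. For $j\le j_0$, let $\hat D_{j,i}:=D_{j,i}$. Then, for all $j$,
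\begin{equation}\label{hatD}
|\hat D_{j,i}|\le Cpe^{-c2^{j/2}}.
\end{equation}
By Lemma \ref{decay}, if $(\mathrm P_k)$ holds and $|Q_j|<k$, then $\hat D_{j,i}=D_{j,i}$.

\begin{lmm}\label{tune}
If $\beta$ is large and $p$ is small, then there is $\rho\in\mathcal K$ such that $\sum_j\hat D_{j,i}=0$ for $0\le i\le d$.
\end{lmm}
\begin{proof}
Let $\deg y$ be the degree of $y$ in $B_n$. If $A\ni y$ contains no full axis-parallel line of $B_n$, then $|\partial A|\ge\deg y$. Indeed, every line that meets $A$ contains an edge of $\partial A$. Suppose that $y$ has two neighbors in direction $i$, but its line in that direction contains only one such edge. Then one of these neighbors lies in $A$, and the line through it in direction $i+1$ (mod $d$) supplies another edge. The lines used are all distinct.

Now let $n\ge2^{j_0+1}$ and $\eta=s\beta1_y$, with $s\in I$. For $W\subseteq B_n\cap Q_{j_0}(x)$, the sums $Z^\pm(W)$ have $O(1)$ terms. Picking out the largest, we get
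\[
\log Z^+(W)=O(1),\qquad\log Z^-(W)=2\beta(s-\deg y)^+1_{\{y\in W\}}+O(1).
\]
Hence, for this field,
\begin{equation}\label{single}
\xi_{j_0}(x,B_n)=2\beta\min\{s,\deg x\}1_{\{x=y\}}+O(1).
\end{equation}
By \eqref{first}, $\E\xi_{j_0}(x,B_n)=2p\beta\sum_s\rho_s\min\{s,\deg x\}+O(p+Cp^2)$. There are $\binom di2^i(2n-1)^{d-i}$ sites of degree $2d-i$. Bounding the coefficients of the error term as in \eqref{coef}, and adding the terms with $j>j_0$, we find that
\[
F_i(\rho):=\frac1{2p\beta}\sum_j\hat D_{j,i}=\gamma_i(\rho)+O(\beta^{-1}+C\sqrt p)
\]
uniformly on $\mathcal K$. The map $F$ is continuous, by \eqref{hatD}. For large $\beta$ and small $p$, the map $\rho\mapsto\gamma^{-1}(\gamma(\rho)-F(\rho))$ therefore sends the compact convex set $\mathcal K$ into itself. By Brouwer's theorem it has a fixed point, and there $F=0$.
\end{proof}

We fix this $\rho$ from now on.

\begin{lmm}\label{induct}
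If $p$ is small enough, then $(\mathrm P_k)$ holds for all $k$. Consequently, $\sum_jD_{j,i}=0$ for $0\le i\le d$.
\end{lmm}
\begin{proof}
Assume $(\mathrm P_k)$, and let $\mathcal J:=\{j:|Q_j|<k\}$. Take $A\in\mathcal C(x,\ell)$ with $|A|\le k$. Then $A^\circ$ is simple and $|A^\circ|<k$, so $|\phi_j(y,A^\circ)|\le Y_j(y)$ for $y\in A^\circ$. If $y\in A$ is at distance more than $2^j$ from $A^b$, then $Q_j(y)\subseteq A\setminus A^b\subseteq A^\circ\cap B_{n-1}$. In that case $j\in\mathcal J$ and $\phi_j(y,A^\circ)=\zeta_j(y)$. Thus, by \eqref{telescope},
\[
\Bigl|\Phi(A)-\sum_{j\in\mathcal J}\zeta_j(A)\Bigr|\le\sum_{z\in A^b}\Bigl(2|\eta_z|+\sum_{j\ge0}\sum_{y\in Q_j(z)}\bigl(Y_j(y)+1_{\{j\in\mathcal J\}}|\zeta_j(y)|\bigr)\Bigr).
\]
By Lemmas \ref{geom}, \ref{animal} and \ref{decay}, the expected maximum of the right side over $A$ is at most $Cp^c\ell$. Next, Lemma \ref{bulk} and \eqref{normY}, applied to $(\zeta_j-\E\zeta_j)/C$, give
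\[
\sum_{j\in\mathcal J}\E\max_A|\zeta_j(A)-\E\zeta_j(A)|\le Cp^c\ell.
\]
Lastly, $\E\zeta_j(0)=\hat D_{j,0}$ for $j\in\mathcal J$. So Lemma \ref{tune} and \eqref{hatD} give
\[
\Bigl|\sum_{j\in\mathcal J}\E\zeta_j(A)\Bigr|\le k\sum_{j\notin\mathcal J}|\hat D_{j,0}|\le Cpke^{-ck^{1/(2d)}}\le Cp.
\]
Altogether, $\E\max_A|\Phi(A)|\le Cp^c\ell$, with constants that do not depend on $k$. This proves $(\mathrm P_{k+1})$ if $Cp^c\le\beta/2$. It follows that $\hat D_{j,i}=D_{j,i}$ for every $j$.
\end{proof}

In the remainder of the proof we apply Lemmas \ref{local} and \ref{decay} with arbitrarily large $k$, so that the restrictions on volumes disappear.

\subsection{Comparison of the two phases}
By monotonicity, $u_j^\pm(x)$ has a limit $u^\pm(x)$ as $j\to\infty$. Define $q_\pm:=\E[u^\pm(0)^2]$.

\begin{lmm}\label{distinct}
If $\beta$ is large and $p$ is small, then $q_+>q_-$.
\end{lmm}
\begin{proof}
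Let $\eta=s\beta1_y$, with $y\in Q_{j_0}$ and $s\in I$. The largest term of $Z^+(Q_{j_0})$ is the one with $A=\emptyset$. A finite subset of $\Z^d$ with two or more sites has more than $2d$ boundary edges. So the largest term of $Z^-(Q_{j_0})$ is the one with $A=\emptyset$ if $s<2d$, and the one with $A=\{y\}$ if $s>2d$, while these two are tied if $s=2d$. All other terms are smaller by a factor of at least $e^{2\beta}$. Thus, for this field, $w_{j_0}=1_{\{y=0,\,s=2d\}}+O(e^{-2\beta})$. Since $\rho_{2d}=1$, \eqref{first} and Lemma \ref{decay} give
\[
q_+-q_-=\E w_{j_0}+\sum_{j>j_0}\E(w_j-w_{j-1})=p\bigl(1+O(e^{-\beta}+C\sqrt p)\bigr)>0.\qedhere
\]
\end{proof}

Define $j_n$ by $\sqrt n\le2^{j_n}<2\sqrt n$, and let $S_n:=\sum_{x\in B_n}\xi_{j_n}(x,B_n)$.

\begin{lmm}\label{clt}
If $\beta$ is large and $p$ is small, then $S_n/\sqrt N$ converges in law to a nondegenerate centered Gaussian.
\end{lmm}
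\begin{proof}
By \eqref{poly}, \eqref{hatD} and Lemma \ref{induct},
\[
\E S_n=-\sum_{j>j_n}\sum_{i=0}^dD_{j,i}(2n-1)^{d-i}\to0.
\]
Since $\phi_j(\cdot,B_n)$ is bounded and has range $2^j$, Lemma \ref{decay} gives
\[
\var\Bigl(\sum_x\phi_j(x,B_n)\Bigr)\le CNe^{-c2^{j/2}}\qquad(j\le j_n).
\]
For fixed $l$, the sum $N^{-1/2}\sum_x(\xi_l(x,B_n)-\E\xi_l(x,B_n))$ has a centered Gaussian limit, and its variance converges. This is the central limit theorem for bounded, stationary, finitely dependent random fields (see, e.g., \cite{Bolt}), the sites near the boundary being negligible. By the last display, we may let $l\to\infty$. So $S_n/\sqrt N$ converges to a centered Gaussian with variance $\lim\var(S_n)/N$.

To see that this variance is positive, note that
\[
\lim_{n\to\infty}\frac1N\E[S_n\,\eta(B_n)]=\sum_{j\ge0}\E[\zeta_j(0)\,\eta(Q_j)].
\]
The terms with $j\le j_0$ add up to $\E[\xi_{j_0}(0,B_n)\eta(Q_{j_0})]$ for large $n$. We evaluate this by \eqref{single} and the even case of \eqref{first}, and bound the other terms by \eqref{meanY}. The result is
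\[
8p\beta^2\sum_{s\in I}s\min\{s,2d\}+O(p\beta+Cp^{3/2})>0.
\]
As $\E[\eta(B_n)^2]\le CN$, the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{Completion of the proof}
Let $r:=2^{j_n-1}$, and let $\mathcal G$ be the event that no contour $A$ with $|\partial A|\ge c_1r$ is bad. By Lemma \ref{decay},
\[
\P(\mathcal G^c)\le N\sum_{\ell\ge c_1r}e^{-c\sqrt\ell}\to0.
\]
We work on $\mathcal G$, where $\Psi_r(x)\le C_0e^{-cr}$ for all $x$.

Let $\Omega^+$ be the set of configurations in which every minus cluster has diameter less than $r$, and define $\Omega^-$ symmetrically. A configuration outside $\Omega^+\cup\Omega^-$ has a minus cluster $K$ and a plus cluster $K'$, both of diameter at least $r$. Consider the component of $B_n\setminus K$ that contains $K'$, and its complement in $B_n$. Both sets are connected and have diameter at least $r$. Since $N$ is odd, the smaller of them is a contour, and it occurs. By \eqref{peierls} with $V=B_n$, we get
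\begin{equation}\label{twophase}
\av{1_{\Omega^+\cup\Omega^-}}\ge1-C_0Ne^{-cr}.
\end{equation}

Let $\tilde\mu_V^\pm:=\mu_V^\pm(\,\cdot\mid\Omega^\pm)$. We claim that for large $n$ and all $x\in V\subseteq B_n$,
\begin{equation}\label{restricted}
|\tilde\mu_V^\pm(\sigma_x=1)-\mu^\pm_{V\cap B_{2r}(x)}(\sigma_x=1)|\le C_0e^{-cr}.
\end{equation}
Take the plus sign. Under $\tilde\mu_V^+$, reveal the spins outside $B_{2r}(x)$, the minus clusters that meet that region, and the neighbors of these clusters. The clusters have diameter less than $r$. So the set $W$ of unrevealed sites of $V$ satisfies $V\cap B_r(x)\subseteq W\subseteq V\cap B_{2r}(x)$, and the spins in $W$ have law $\tilde\mu_W^+$. Now apply Lemma \ref{local} in the simple set $B_n\cap B_{2r}(x)$. Its second inequality and monotonicity show that $\mu_W^+(\Omega^+)\ge1-C_0e^{-cr}$, so that $\tilde\mu_W^+$ may be replaced by $\mu_W^+$. Its first inequality allows us to replace $W$ by $V\cap B_{2r}(x)$. This proves \eqref{restricted}.

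Let $\tilde Z^\pm(V)$ be the sum defining $Z^\pm(V)$, restricted to sets whose components have diameter less than $r$. Then
\[
\frac{\av{1_{\Omega^+}}}{\av{1_{\Omega^-}}}=e^{2\eta(B_n)}\frac{\tilde Z^+(B_n)}{\tilde Z^-(B_n)},\qquad\log\tilde Z^\pm(B_n)=-\sum_{x\in B_n}\log\tilde\mu^\pm_{(B_n)_{\le x}}(\sigma_x=\pm1).
\]
Applying \eqref{restricted} to each term, we obtain
\begin{equation}\label{ratio}
\Bigl|\log\frac{\av{1_{\Omega^+}}}{\av{1_{\Omega^-}}}-S_n\Bigr|\le CNe^{-cr}\to0.
\end{equation}

Let $G_n:=\{S_n>0\}$. By Lemma \ref{clt}, $\P(G_n)\to\frac12$ and $|S_n|\to\infty$ in probability. By \eqref{twophase} and \eqref{ratio}, outside an event of vanishing probability, the Gibbs measure is within $o(1)$ in total variation of $\tilde\mu^+_{B_n}$ on $G_n$, and of $\tilde\mu^-_{B_n}$ on $G_n^c$. By \eqref{restricted}, the mean of $\sigma_x$ under $\tilde\mu^\pm_{B_n}$ is $u^\pm_{j_n}(x)+o(1)$ for all but $o(N)$ sites $x$. Since $u_j^\pm(0)\to u^\pm(0)$ in $L^1$, the ergodic theorem gives $N^{-1}\sum_xu_{j_n}^\pm(x)^2\to q_\pm$ in probability. Therefore
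\[
\av{R_{1,2}}-q_+1_{G_n}-q_-1_{G_n^c}=\frac1N\sum_{x\in B_n}\av{\sigma_x}^2-q_+1_{G_n}-q_-1_{G_n^c}\to0
\]
in probability. Theorem \ref{varthm} shows that $\E\av{(R_{1,2}-\av{R_{1,2}})^2}\to0$, and $q_-<q_+$ by Lemma \ref{distinct}. This proves Theorem \ref{fixedthm}.

\begin{thebibliography}{99}
\bibitem{ADS} M.~Aizenman, H.~Duminil-Copin and V.~Sidoravicius. Random currents and continuity of Ising model's spontaneous magnetization. \emph{Comm. Math. Phys.}, 334:719--742, 2015.
\bibitem{AW} M.~Aizenman and J.~Wehr. Rounding effects of quenched randomness on first-order phase transitions. \emph{Comm. Math. Phys.}, 130:489--528, 1990.
\bibitem{AC} A.~Auffinger and W.-K.~Chen. Universality of chaos and ultrametricity in mixed $p$-spin models. \emph{Comm. Pure Appl. Math.}, 69:2107--2130, 2016.
\bibitem{Bolt} E.~Bolthausen. On the central limit theorem for stationary mixing random fields. \emph{Ann. Probab.}, 10:1047--1050, 1982.
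\bibitem{BoK} C.~Borgs and R.~Koteck\'y. Surface-induced finite-size effects for first-order phase transitions. \emph{J. Stat. Phys.}, 79:43--115, 1995.
\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{BK} J.~Bricmont and A.~Kupiainen. Phase transition in the 3d random field Ising model. \emph{Comm. Math. Phys.}, 116:539--572, 1988.
\bibitem{Chalker} J.~T.~Chalker. On the lower critical dimensionality of the Ising model in a random field. \emph{J. Phys. C}, 16:6615--6622, 1983.
\bibitem{C15} S.~Chatterjee. Absence of replica symmetry breaking in the random field Ising model. \emph{Comm. Math. Phys.}, 337:93--102, 2015.
\bibitem{C24} S.~Chatterjee. Features of a spin glass in the random field Ising model. \emph{Comm. Math. Phys.}, 405, 2024. arXiv:2307.07634.
\bibitem{DZ} J.~Ding and Z.~Zhuang. Long range order for random field Ising and Potts models. \emph{Comm. Pure Appl. Math.}, 77:37--51, 2024.
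\bibitem{EFS} A.~C.~D.~van Enter, R.~Fern\'andez and A.~D.~Sokal. Regularity properties and pathologies of position-space renormalization-group transformations. \emph{J. Stat. Phys.}, 72:879--1167, 1993.
\bibitem{FFS} D.~S.~Fisher, J.~Fr\"ohlich and T.~Spencer. The Ising model in a random magnetic field. \emph{J. Stat. Phys.}, 34:863--870, 1984.
\bibitem{Grimmett} G.~Grimmett. \emph{The Random-Cluster Model}. Springer, 2006.
\bibitem{IK} G.~Iacobelli and C.~K\"ulske. Metastates in finite-type mean-field models: visibility, invisibility, and random restoration of symmetry. \emph{J. Stat. Phys.}, 140:27--55, 2010.
\bibitem{IM} Y.~Imry and S.-K.~Ma. Random-field instability of the ordered state of continuous symmetry. \emph{Phys. Rev. Lett.}, 35:1399--1401, 1975.
\bibitem{IU} C.~Itoi and Y.~Utsunomiya. Absence of replica symmetry breaking in disordered FKG-Ising models under uniform field. arXiv:1910.03776, 2019.
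\bibitem{KK1} K.~Koskinen and C.~K\"ulske. $d$-dimensional spherical ferromagnets in random fields: Metastates, continuous symmetry breaking, and spin-glass features. arXiv:2505.16843, 2025.
\bibitem{KK2} K.~Koskinen and C.~K\"ulske. Spherical random field model in log-log scaling and beyond. arXiv:2612.28791, 2026.
\bibitem{KRZ} F.~Krzakala, F.~Ricci-Tersenghi and L.~Zdeborov\'a. Elusive spin-glass phase in the random field Ising model. \emph{Phys. Rev. Lett.}, 104:207208, 2010.
\bibitem{Martin} J.~B.~Martin. Linear growth for greedy lattice animals. \emph{Stochastic Process. Appl.}, 98:43--66, 2002.
\bibitem{NS} C.~M.~Newman and D.~L.~Stein. Non-mean-field behavior of realistic spin glasses. \emph{Phys. Rev. Lett.}, 76:515--518, 1996.
\bibitem{RV} J.~Roldan and R.~Vila. On the ultrametricity property in random field Ising models. arXiv:1904.10477, 2019.
\bibitem{Timar} \'A.~Tim\'ar. Boundary-connectivity via graph theory. \emph{Proc. Amer. Math. Soc.}, 141:475--480, 2013.
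\bibitem{Yang} C.~N.~Yang. The spontaneous magnetization of a two-dimensional Ising model. \emph{Phys. Rev.}, 85:808--816, 1952.
\bibitem{Z} M.~Zahradn\'ik. An alternate version of Pirogov--Sinai theory. \emph{Comm. Math. Phys.}, 93:559--581, 1984.
\end{thebibliography}

\end{document}
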